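\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{proposition}{Proposition}
\newcommand{\E}{\mathbb E}
\newcommand{\cP}{\mathcal P}
\DeclareMathOperator{\sech}{sech}
\DeclareMathOperator{\gd}{gd}

\begin{document}

\title{Extremum Statistical Complexity of\\ Log-Concave Traveling Densities}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent\emph{We find the exact supremum of the statistical complexity of $N$ traveling copies of a one-dimensional density, over all log-concave profiles and all positions, for arbitrary given weights. It is $e/2$ times the largest complexity of a grouping of the weights, and it is approached by distant clusters of exponential densities. For two copies of equal weight it is $e/2$, and the complexity always stays between $0.874$ and $1.138$ times its initial value. We also prove the numerically observed pattern of extrema for Gaussian, exponential and triangular densities, and show that the pattern suggested for gamma densities fails when their shape parameter is large.}
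\end{abstract}

\section{Introduction}

The extreme values of statistical complexity along a time evolution have mostly been studied one model at a time. Calbet and L\'opez-Ruiz \cite{CL} examined them for a gas relaxing to equilibrium. L\'opez-Ruiz and Sa\~nudo \cite{LS1,LS2} considered two identical densities that pass through each other. For five profiles they located, mainly by numerical computation, the separations at which the complexity $C$ is extremal.

For a single log-concave density there is a general bound, $C\le e/2$. It is a case of the sharp comparison of R\'enyi entropies due to Fradelizi, Li, Madiman and Wang \cite{FMW,FLM}, which followed work of Bobkov and Madiman \cite{BM}. Sharp entropy inequalities have since been found for sums and differences of log-concave variables \cite{MT,FL}. These results do not cover crossing densities, whose total density is in general not even unimodal.

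Here we solve the maximum problem for the system
\begin{equation}\label{rho}
\rho(x)=\sum_{i=1}^N w_i\,f(x-a_i),\qquad a_1\le\dots\le a_N,
\end{equation}
where $f$ is any log-concave probability density on $\mathbb R$, the weights $w_i>0$ add up to one, and $a_i=v_it$ is the position of the $i$th copy at time $t$. The system of \cite{LS2} has $N=2$, equal weights and opposite velocities $\pm v$. Four of its five profiles are log-concave.

Section 2 begins with the sharp bound for (\ref{rho}), which extends the one-dimensional bound $C\le e/2$ to mixtures of translates and also holds for a range of R\'enyi orders. For equal weights we then identify the extremal shape and bound the relative change of $C$. After that we return to the five profiles of \cite{LS2}. Section 3 collects the conclusions.

\section{Complexity in Traveling Densities}

We use the LMC complexity \cite{LMC} in the continuous form of \cite{CGL},
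\[
C[\rho]=e^{S[\rho]}D[\rho],\qquad S[\rho]=-\int\rho\log\rho\,dx,\qquad D[\rho]=\int\rho^2dx .
\]
It is the case $(\alpha,\beta)=(1,2)$ of the generalized complexity \cite{LNRS}
\[
C_{\alpha,\beta}[\rho]=e^{R_\alpha-R_\beta},\qquad R_\alpha=\frac1{1-\alpha}\log\int\rho^\alpha dx,
\]
where $R_1=S$ and $R_\infty=-\log\|\rho\|_\infty$. For a probability vector we use the same definitions with sums in place of integrals.

For a positive bounded random variable $Y$, let $M_s(Y)=(\E Y^s)^{1/s}$, with $M_0(Y)=\exp\E\log Y$ and $M_\infty(Y)=\operatorname{ess\,sup}Y$. If $X$ has density $\rho$, then
\begin{equation}\label{means}
C_{\alpha,\beta}[\rho]=\frac{M_{\beta-1}(\rho(X))}{M_{\alpha-1}(\rho(X))}.
\end{equation}
In particular $C\ge1$, with equality exactly when $\rho$ is uniform on some set \cite{CGL}. Finally, put $c(\alpha)=\alpha^{1/(\alpha-1)}$, $c(1)=e$ and $c(\infty)=1$. The comparison of \cite{FMW,FLM}, as stated in \cite{MT}, is $C_{\alpha,\beta}[f]\le c(\alpha)/c(\beta)$ for log-concave $f$ and $\alpha<\beta$.

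\subsection{Log-concave traveling densities}

Let $f$ in (\ref{rho}) be log-concave. A \emph{grouping} $\cP$ is a partition of $\{1,\dots,N\}$ into blocks of consecutive indices, and $w^{\cP}$ is the vector of the total weights of its blocks. Define
\[
K_{\alpha,\beta}(w)=\max_{\cP}C_{\alpha,\beta}[w^{\cP}],\qquad K(w)=K_{1,2}(w).
\]
We say that $f$ is of \emph{exponential type} if, after a translation and a change of scale,
\begin{equation}\label{exptype}
f(x)=e^{x/p}\quad(x<0),\qquad f(x)=e^{-x/(1-p)}\quad(x>0)
\end{equation}
for some $p\in[0,1]$. One of the two sides is zero when $p$ is $0$ or $1$.

\begin{theorem}\label{main}
Let $0<\alpha\le2\le\beta\le\infty$ and $\alpha<\beta$. Every density (\ref{rho}) with log-concave $f$ satisfies
\begin{equation}\label{bound}
C_{\alpha,\beta}[\rho]\le\frac{c(\alpha)}{c(\beta)}\,K_{\alpha,\beta}(w),
\qquad\text{and in particular}\qquad
C[\rho]\le\frac e2\,K(w).
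\end{equation}
For every $w$, the right-hand sides are the exact suprema over profiles and positions. Equality holds in the bound for $C$ if and only if $f$ is of exponential type, $a_1=\dots=a_N$ and $K(w)=1$.
\end{theorem}

The proof builds $\rho(X)$ from variables attached to the groupings, using two operations. One is replacement by a variable with the same law. The other is superposition, which is controlled by the next lemma.

\begin{lemma}\label{mink}
Let $Y=\int Y_\theta\,d\nu(\theta)$, where $\nu$ is a finite nonzero measure and the $Y_\theta$ are positive, uniformly bounded, jointly measurable variables on one probability space. Let $s\le1\le s'$. If $M_{s'}(Y_\theta)\le LM_s(Y_\theta)$ for all $\theta$, then $M_{s'}(Y)\le LM_s(Y)$.

If moreover $(s,s')=(0,1)$ and equality holds for $Y$, then for $\nu$-almost every $\theta$ equality holds for $Y_\theta$ and $Y_\theta/Y$ is almost surely constant.
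\end{lemma}

\begin{proof}
Minkowski's inequality and its reverse form for $s\le1$ give
\[
M_{s'}(Y)\le\int M_{s'}(Y_\theta)\,d\nu\le L\int M_s(Y_\theta)\,d\nu\le LM_s(Y).
\]
For $s=0$, the last step is the integral of $M_0(Y_\theta)/M_0(Y)=M_0(Y_\theta/Y)\le\E(Y_\theta/Y)$. This inequality is strict unless $Y_\theta/Y$ is constant.
\end{proof}

Let $F$ be the distribution function of $f$. For $0<u<1$ define the tent functions
\[
\Lambda_p(u)=\min\Big\{\frac up,\frac{1-u}{1-p}\Big\}\quad(0<p<1),\qquad \Lambda_0(u)=1-u,\qquad\Lambda_1(u)=u,
\]
and set $\Lambda_p(0)=\Lambda_p(1)=0$ for every $p$. Put
\[
g_p=\Lambda_p\circ F,\qquad Y_p=\sum_i w_i\,g_p(X-a_i).
\]
Let $W_0=0$ and $W_k=w_1+\dots+w_k$. We call $(W_{k-1},W_k)$ the $k$th \emph{cell}, and we let $\xi$ be uniform on $(0,1)$. A grouping $\cP$ merges the cells into intervals. Denote by $Z_{\cP}$ the distance from $\xi$ to the right end of the interval that contains it.

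\begin{lemma}\label{dec}
\leavevmode
\begin{itemize}
\item[(a)] Almost surely $\rho(X)=\int Y_p\,d\pi(p)$, for a measure $\pi$ on $[0,1]$ of total mass $2D[f]$.
\item[(b)] Each $Y_p$ has the law of $\xi-\eta(\xi)$, for a nondecreasing function $\eta$ such that
\begin{equation}\label{adm}
0\le\eta(u)\le W_{k-1}\quad\text{whenever }0<u<W_k .
\end{equation}
\item[(c)] Every such $\eta$ is an average $\int_0^1\eta_\theta\,d\theta$ of functions satisfying (\ref{adm}), such that each $\xi-\eta_\theta(\xi)$ has the law of a convex combination $\sum_{\cP}\lambda_{\cP}Z_{\cP}$.
\end{itemize}
\end{lemma}

Part (a) combines two known facts: the concavity of $f\circ F^{-1}$ \cite{Bob} and the classical representation of concave functions by tents. For $N=1$ they lead to the Favard--Berwald inequality for power means. Parts (b) and (c) deal with the overlap of the copies.

\begin{proof}
(a) The function $I=f\circ F^{-1}$ is positive and concave on $(0,1)$, since $I'\circ F=(\log f)'$. Green's formula gives
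\[
I(u)=I(0^+)\Lambda_0(u)+I(1^-)\Lambda_1(u)+\int_{(0,1)}\Lambda_p(u)\,p(1-p)\,(-I'')(dp).
\]
This defines $\pi$, and $f=\int g_p\,d\pi$ except possibly at the ends of the support. The mass of $\pi$ follows from $\int_0^1I=D[f]$ and $\int_0^1\Lambda_p=1/2$.

(b) First let $0<p<1$. Write $u_i(x)=F(x-a_i)$, so that $u_1\ge\dots\ge u_N$, and put
\[
A(x)=\sum_iw_i\min\Big\{\frac{u_i}p,1\Big\},\qquad B(x)=\sum_iw_i\frac{(u_i-p)_+}{1-p}.
\]
These are absolutely continuous distribution functions, and
\[
Y_p=(A-B)(X),\qquad \rho=pA'+(1-p)B'.
\]
Let $\phi$ be continuous, with primitive $\Phi$. Since $A-B$ vanishes at $\pm\infty$, we have $\int\phi(A-B)(A'-B')\,dx=0$. Hence
\[
\E\phi(Y_p)=\int\phi(A-B)\,A'\,dx=\int_0^1\phi(u-\eta(u))\,du,\qquad\eta=B\circ A^{-1},
\]
where $A^{-1}$ is the quantile function of $A$.

If $A(x)<W_k$, then $u_k(x)<p$, because otherwise the first $k$ terms of $A$ would already add up to $W_k$. So $u_i(x)<p$ for all $i\ge k$, and $B(x)\le W_{k-1}$. This is (\ref{adm}).

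For $p\in\{0,1\}$, take $p_n\to p$ inside $(0,1)$. Then $Y_{p_n}\to Y_p$ pointwise. By Helly's theorem a subsequence of the corresponding $\eta_n$ converges pointwise, and its limit has the required properties.

(c) For $0<\theta<1$ put
\[
\eta_\theta(u)=\sum_{k=1}^Nw_k\,\mathbf 1\{\eta(u)>W_{k-1}+\theta w_k\}.
\]
These functions satisfy (\ref{adm}) and average to $\eta$. Let $\zeta_k$ be the point where the $k$th indicator jumps, or $1$ if it vanishes identically, and let $\zeta_0=0$. By (\ref{adm}) and monotonicity,
\[
W_k\le\zeta_k\le\zeta_{k+1}\quad(k<N),\qquad\zeta_N=1 .
\]
We have $\eta_\theta=W_{k-1}$ on $(\zeta_{k-1},\zeta_k)$. Also $\zeta_0-W_0=\zeta_N-W_N=0$, which allows a shift of the index in the negative terms below:
\begin{align*}
\E\phi(\xi-\eta_\theta(\xi))
&=\sum_{k=1}^N\big[\Phi(\zeta_k-W_{k-1})-\Phi(\zeta_{k-1}-W_{k-1})\big]\\
&=\sum_{k=1}^N\big[\Phi(\zeta_k-W_{k-1})-\Phi(\zeta_k-W_k)\big]
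=\sum_{k=1}^N\int_{W_{k-1}}^{W_k}\phi(\zeta_k-u)\,du .
\end{align*}
So $\xi-\eta_\theta(\xi)$ has the law of the variable $Z$ that equals $\zeta_k-\xi$ on the $k$th cell.

For $1\le k<N$, write $\zeta_k=q_kW_k+(1-q_k)\zeta_{k+1}$ with $q_k\in[0,1]$. Choose a grouping at random by cutting after index $k$ with probability $q_k$, independently for each $k$, and let $\lambda_{\cP}$ be the probability of $\cP$. The expected right end of the interval containing the $k$th cell obeys the same backward recursion as $\zeta_k$, and it equals $1$ for $k=N$. It is therefore $\zeta_k$, which means that $Z=\sum_{\cP}\lambda_{\cP}Z_{\cP}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
\emph{The bound.} If $w^{\cP}=(m_1,\dots,m_n)$, then $\E Z_{\cP}^{\alpha-1}=\alpha^{-1}\sum_jm_j^\alpha$. Taking limits for the orders $1$ and $\infty$, we get
\[
\frac{M_{\beta-1}(Z_{\cP})}{M_{\alpha-1}(Z_{\cP})}=\frac{c(\alpha)}{c(\beta)}\,C_{\alpha,\beta}[w^{\cP}]\le\frac{c(\alpha)}{c(\beta)}\,K_{\alpha,\beta}(w).
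\]
By Lemmas \ref{mink} and \ref{dec}, this upper bound passes in turn to $\xi-\eta_\theta(\xi)$, to $Y_p$ and to $\rho(X)$. With (\ref{means}), this proves (\ref{bound}).

\emph{Sharpness.} Take $f(x)=e^{-|x|}/2$ and a maximizing grouping. Give the copies in the $j$th block the velocity $j$, and let $t\to\infty$. On the set of points whose nearest center is $jt$, we have $\rho(x)\le f(x-jt)$, and $\rho(x)-m_jf(x-jt)\to0$ uniformly. Dominated convergence gives $\int\rho^\alpha\to\sum_jm_j^\alpha\int f^\alpha$. The Shannon entropy is handled in the same way, using $|\rho\log\rho|\le\sqrt\rho$, and the order $\infty$ by uniform convergence. Thus
\[
C_{\alpha,\beta}[\rho]\longrightarrow C_{\alpha,\beta}[f]\,C_{\alpha,\beta}[w^{\cP}]=\frac{c(\alpha)}{c(\beta)}\,K_{\alpha,\beta}(w).
\]

\emph{Equality.} Suppose that $C[\rho]=\frac e2K(w)$. By Lemma \ref{mink}, some $Y_p$ attains equality and equals $\mu\rho(X)$ for a constant $\mu>0$. Since $g_p$ vanishes almost everywhere on $\{f=0\}$, it follows that
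\[
\sum_iw_i\,(g_p-\mu f)(x-a_i)=0\quad\text{for almost every }x .
\]
In particular $g_p$ is integrable. The Fourier transform of $\sum_iw_i\delta_{a_i}$ has only isolated zeros, so $g_p=\mu f$. Solving $\mu F'=\Lambda_p(F)$ shows that $f$ is of exponential type. Normalize it as in (\ref{exptype}), so that $\rho(X)=Y_p$.

Now apply the equality statement of Lemma \ref{mink} to the two superpositions in Lemma \ref{dec}(c). The constants of proportionality are $1$, because all $\eta_\theta$ vanish on the first cell and all $Z_{\cP}$ agree on the last. So $\rho(X)$ has the law of a single $Z_{\cP}$.

If $\cP$ has $n$ blocks, then $\Pr(Z_{\cP}\le y)=ny$ for small $y$. On the other hand, $\rho$ is bounded away from zero on $(a_1,a_N)$, and outside this interval it is purely exponential with decay lengths $p$ and $1-p$. Hence $\Pr(\rho(X)\le y)=py+(1-p)y=y$ for small $y$. So $n=1$ and $\|\rho\|_\infty=1$, which by (\ref{exptype}) forces $a_1=\dots=a_N$. Then $C[\rho]=e/2$ and $K(w)=1$. The converse is immediate.
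\end{proof}

The condition $\alpha\le2$ cannot be relaxed. Take two copies of $e^{-x}\mathbf 1_{x>0}$ with equal weights, so that $K_{\alpha,\beta}=1$, and put $q=e^{a_1-a_2}$. Then $\|\rho\|_\infty=(1+q)/2$ and $\int\rho^\alpha=2^{-\alpha}[1-q^\alpha+(1+q)^\alpha]/\alpha$. For $\alpha>2$ and small $q$ this gives
\[
C_{\alpha,\infty}[\rho]=c(\alpha)\Big(1+\frac{\alpha-2}{2(\alpha-1)}\,q+o(q)\Big)>c(\alpha).
\]

\subsection{Equally weighted traveling densities}

Now let $w_i=1/N$, with $f$ still log-concave. The elementary estimates $S[\rho]\le S[f]+\log N$ and $D[\rho]\le D[f]$, combined with $C[f]\le e/2$, give only $C[\rho]\le Ne/2$. The exact answer is the following.

\begin{corollary}
For $N$ equal weights, the supremum of $C[\rho]$ is $\frac e2K_N$, where
\begin{equation}\label{KN}
K_N=\max_{1\le k\le N}\frac{k^2+N-k}{N}\;k^{-k/N}.
\end{equation}
In particular, two crossing log-concave densities satisfy $1\le C\le e/2$, and $C<e/2$ whenever their positions differ.
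\end{corollary}

\begin{proof}
Given $\cP$, list for each index the size of its block. Then $C[w^{\cP}]$ is the arithmetic mean of this list divided by its geometric mean. It does not depend on the order of the blocks.

Suppose that two blocks have sizes $n\ge m\ge2$. Form one new list by merging them, and another by splitting the second into singletons. Combine these lists with coefficients $\lambda=(m-1)/(2n+m-1)$ and $1-\lambda$. The entries on the two blocks become $n+\lambda m$ and $m-\lambda n$. The arithmetic mean is unchanged, while the geometric mean decreases, since
\[
n\log(1+\lambda m/n)+m\log(1-\lambda n/m)<\lambda(m-n)\le0 .
\]
By Lemma \ref{mink}, one of the two new groupings has a larger complexity than $\cP$. A maximizer therefore consists of one block, of size $k$ say, and $N-k$ singletons. This gives (\ref{KN}), and $K_2=1$.
\end{proof}

The supremum is thus approached by one tall exponential peak, made of $k$ coincident copies, together with $N-k$ isolated small ones. This resembles the discrete maximizers of \cite{CL}, which have one dominant state. For instance, $K_3=\frac53\,2^{-2/3}$.

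We next compare the complexity during the motion with that of the profile.

\begin{theorem}\label{ratio}
For $N$ equal weights and log-concave $f$,
\[
\frac{C[\rho]}{C[f]}\ge\frac{2e^{\delta-1}}{1+\delta},\qquad\delta=\frac1{\sqrt N}.
\]
For $N=2$ we have the two-sided estimate
\begin{equation}\label{window}
0.874<(4-2\sqrt2)\,e^{1/\sqrt2-1}\le\frac{C[\rho]}{C[f]}\le\max_{0\le z\le1}\frac{2^z}{1+z^2}<1.138 .
\end{equation}
\end{theorem}

\begin{proof}
\emph{Lower bound.} Apply the log-sum inequality to the numbers $w_if(x-a_i)$ and $w_ig_p(x-a_i)$, and integrate in $x$. Since $\int f\log g_p=\int_0^1\log\Lambda_p=-1$, we obtain $1-S[f]\ge-S[\rho]-\E\log Y_p$. Equivalently,
\begin{equation}\label{logsum}
e^{S[\rho]-S[f]}\,\E Y_p\ge e^{-1}M_1(Y_p)/M_0(Y_p).
\end{equation}
By Lemma \ref{dec}(b), $NY_p$ has the law of $V=N(\xi-\eta(\xi))$. This variable is at least the fractional part of $N\xi$, with equality on the first cell.

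Put $m=\E V$ and $\chi(z)=z-1-\log z$, so that $\log[M_1(V)/M_0(V)]=\E\chi(V/m)$. The function $\chi$ is nonnegative and increases on $[1,\infty)$. If $m\le1$, then
\[
\E\chi(V/m)\ge\delta^2\!\int_0^1\!\chi(s/m)\,ds+(1-\delta^2)\!\int_m^1\!\chi(s/m)\,ds
=\frac1{2m}+\log m-\frac{(1-\delta^2)m}2 .
\]
The last expression has derivative $[\delta^2m^2-(1-m)^2]/(2m^2)$. Its minimum is at $m=1/(1+\delta)$ and equals $\delta-\log(1+\delta)$. If $m>1$, the first cell alone contributes
\[
\delta^2\Big(\frac1{2m}+\log m\Big)\ge\frac{\delta^2}2\ge\delta-\log(1+\delta).
\]
So the right-hand side of (\ref{logsum}) is at least $e^{\delta-1}/(1+\delta)$. Integrating against $\pi$, which has mass $2D[f]$ and satisfies $\int\E Y_p\,d\pi=D[\rho]$, gives the claim.

\emph{Upper bound.} Let $N=2$. Write the two translates of $f$ as $\rho(1\pm h)$ with $|h|\le1$, and put $z=\E h(X)^2$. Expanding $(1\pm h)\log(1\pm h)$ gives
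\begin{gather*}
S[\rho]-S[f]=\sum_{n\ge1}\frac{\E h(X)^{2n}}{2n(2n-1)}\le z\log2,\\
\intertext{while}
D[f]=D[\rho]+\E[\rho(X)h(X)^2].
\end{gather*}
Let $L_z(Y)$ be the minimum of $\E(YT)$ over variables $0\le T\le1$ with $\E T=z$. It is the integral of the quantile function of $Y$ over $(0,z)$, so it depends only on the law of $Y$. Being a minimum of linear functionals, it satisfies $L_z(\int Y_\theta\,d\nu)\ge\int L_z(Y_\theta)\,d\nu$.

The two variables $Z_{\cP}$ are uniform on $(0,1)$ and on $(0,\frac12)$, so both have $L_z(Z_{\cP})=z^2\E Z_{\cP}$. Lemma \ref{dec} now gives $L_z(\rho(X))\ge z^2D[\rho]$. Hence $D[f]\ge(1+z^2)D[\rho]$ and $C[\rho]/C[f]\le2^z/(1+z^2)$. The maximum is at $z=(1-\sqrt{1-\log^22}\,)/\log2$.
\end{proof}

From here on $N=2$, the weights are equal, and the copies $f_\pm$ are centered at $\pm vt$. For any bounded profile of finite entropy,
\begin{equation}\label{rk}
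\frac{C[\rho]}{C[f]}=(1+r)e^{-\kappa},\qquad r=\frac{\int f_+f_-}{D[f]},\qquad\kappa=\int\psi(f_+,f_-),
\end{equation}
where $\psi(x,y)=\frac12[x\log(1+y/x)+y\log(1+x/y)]$. This function is increasing and concave in each variable, and
\begin{equation}\label{psi}
\min\{x,y\}\log2\le\psi(x,y)\le\sqrt{xy}.
\end{equation}
It follows that $C[\rho]$ tends to its initial value $C[f]$ as $t\to\infty$.

\subsection{Gaussian traveling densities}

Let $f$ be the standard normal density, and put $\gamma=(vt)^2$.

\begin{proposition}\label{gauss}
The complexity has exactly one critical point for $t>0$. It is the global minimum, and $C[\rho]<C[f]$ for all $t>0$.
\end{proposition}

\begin{proof}
We have $\rho(x)=f(x)e^{-\gamma/2}\cosh(\sqrt\gamma\,x)$ and $D=(1+e^{-\gamma})/(4\sqrt\pi)$. Write $X=\sqrt\gamma\,\varepsilon+G$, where $\varepsilon$ is a fair sign and $G$ is an independent standard normal variable. The identity of Guo, Shamai and Verd\'u \cite{GSV} states that $dS/d\gamma=\frac12\E\operatorname{Var}(\varepsilon\mid X)$. Here $\operatorname{Var}(\varepsilon\mid X)=\sech^2(\sqrt\gamma X)$, so
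\[
\frac{d\log C}{d\gamma}=\frac{L(\gamma)-1}{1+e^\gamma},\qquad L(\gamma)=\cosh(\gamma/2)\;\E\sech(\sqrt\gamma\,G).
\]
The product formula
\[
\sech(\sqrt\gamma\,x)=\prod_{n\ge1}\Big(1+\frac{\gamma x^2}{\pi^2(n-\frac12)^2}\Big)^{-1}
\]
shows that this function is log-convex in $\gamma$. Averages preserve log-convexity, and $\cosh(\gamma/2)$ is strictly log-convex. So $L$ is strictly log-convex.

Moreover $L(0)=1$ and $L'(0)=-1/2$. Also $L\to\infty$, because the expectation is at least $\sech(1)\Pr(|G|\le\gamma^{-1/2})$. Hence $L-1$ has exactly one positive zero, where it passes from negative to positive.
\end{proof}

This is the minimum located numerically at $2vt=2.91$ in \cite{LS1,LS2}.

\subsection{Exponential traveling densities}

Let $f(x)=e^{-|x|}/2$, put $y=vt$, and write $\gd y=\int_0^y\sech x\,dx=\arctan(\sinh y)$.

\begin{proposition}
The complexity is
\begin{equation}\label{Cexp}
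C=\frac e2\Big(1+\frac{2y}{1+e^{2y}}\Big)\exp(-e^{-y}\gd y).
\end{equation}
It has exactly one critical point for $y>0$, which is the global minimum.
\end{proposition}

\begin{proof}
The density is $\frac12e^{-y}\cosh x$ for $|x|\le y$, and $\frac12e^{-|x|}\cosh y$ elsewhere. Integration gives
\[
S=1-\log\frac{1+e^{-2y}}4-e^{-y}\gd y,\qquad D=\frac{1+(1+2y)e^{-2y}}8,
\]
and hence (\ref{Cexp}). With $Q(y)=\cosh y+ye^{-y}$,
\[
\frac{d\log C}{dy}=e^{-y}\Big[\gd y-\frac{2y}{Q(y)}\Big].
\]
For $0<y\le1$ the bracket is negative, because $\gd y<y$ and $Q\le\cosh1+e^{-1}<2$. For $y\ge1$,
\[
Q-yQ'=\cosh y-y\sinh y+y^2e^{-y}\le(1+y^2)e^{-y}\le2/e .
\]
The derivative of the bracket is then at least $\sech y-(4/e)\sech^2y$, which is positive since $\cosh1>4/e$. The bracket tends to $\pi/2$, so it vanishes exactly once.
\end{proof}

The shape of least complexity is therefore fixed by the equation $Q(y)\gd y=2y$. The numerical value reported in \cite{LS2} is $2y=2.94$. At $2y=3$, formula (\ref{Cexp}) gives $C[\rho]/C[f]<0.888$. So the lower constant in (\ref{window}) is within $0.014$ of the best possible one.

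\subsection{Rectangular traveling densities}

For the uniform density of width one, \cite{LS2} gives $C=2^a(1-a/2)$ when $a=2vt\le1$, and $C=1$ afterwards. The maximum is at $a=2-1/\log2$ and equals $2/(e\log2)>1.061$. The best upper constant in (\ref{window}) therefore lies between $1.061$ and $1.138$.

\subsection{Triangular traveling densities}

Let $f(x)=(1-|x|)_+$, and put $a=2vt$ and $b=2-a$. The complexity is constant for $a\ge2$.

\begin{proposition}
There are exactly two critical points in $0<a<2$: a maximum in $(0,\frac12)$, and a minimum at $a=3-\sqrt3$.
\end{proposition}

\begin{proof}
For $0<a\le1$, integrating the piecewise linear density gives
\[
S=\log2+\frac{a^2+b^2}8-\frac{a^2}4\log a-\frac{4-a^2}4\log b,\qquad D=\frac P{12},
\]
where $P=8-6a^2+3a^3$. So $d\log C/da=aU/2$, with
\[
U=1+\log\frac ba-\frac{6(4-3a)}P .
\]
We have $U(0^+)=\infty$, and on $(0,\frac12]$
\[
U'=-\frac2{ab}+\frac{18}P-\frac{18a(4-3a)^2}{P^2}\le-\frac83+\frac{144}{55}<0 .
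\]
On $[\frac12,1]$, convexity gives $\log(b/a)\le2(1-a)\log3\le\frac{11}5(1-a)$. Also $9-4a-P=(1-a)(1-3a+3a^2)\ge0$. Together these yield $5PU\le44a^2-73a+24$. This convex quadratic is negative at $\frac12$ and at $1$, so $U<0$ on $[\frac12,1]$. Thus $U$ has a single zero in $(0,1]$, and it lies below $\frac12$.

For $1\le a<2$ we have $S=\log2+\frac12-\frac{b^2}4$ and $D=(4+b^3)/12$. Hence
\[
\frac{d\log C}{da}=\frac{ab\,(2-2b-b^2)}{2(4+b^3)}.
\]
This vanishes only at $b=\sqrt3-1$, where it turns from negative to positive as $a$ grows.
\end{proof}

These are the extrema reported at $0.44$ and $1.27$ in \cite{LS2}. The shape of least complexity has two peaks of height $\frac12$, separated by a flat valley of width $\sqrt3-1$ and height $(\sqrt3-1)/2$.

\subsection{Gamma traveling densities}

Let $f(x)=|x|^{k-1}e^{-|x|}/(2\Gamma(k))$. For $k>1$ this profile is bimodal, so Theorems \ref{main} and \ref{ratio} do not apply. Two local maxima and two local minima were found for $k=3$ in \cite{LS2}, where a similar behavior was suggested for other $k$.

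\begin{proposition}
For all sufficiently large $k$, the complexity has at least three local minima in $t>0$.
\end{proposition}

\begin{proof}
Measure lengths in units of $\sqrt k$. The profile becomes $\frac12[h_k(x-\sqrt k)+h_k(-x-\sqrt k)]$, where $h_k$ is the standardized gamma density. By Stirling's formula, the $h_k$ are uniformly bounded and converge pointwise to the standard normal density. They therefore converge in $L^1$ and in $L^2$.

Concavity and (\ref{psi}) give $|\psi(x,y)-\psi(x',y)|\le\sqrt{|x-x'|\,y}$. By the Cauchy--Schwarz inequality, replacing $h_k$ with the normal density changes $r$ and $\kappa$ in (\ref{rk}) by $o(1)$, uniformly in the separation $\ell$. The same estimates show that pairs of bumps whose distance tends to infinity contribute nothing in the limit.

Let $r_G(s)=e^{-s^2/4}$ and $\kappa_G(s)$ be the Gaussian values at separation $s$. For fixed $s$ and $k\to\infty$,
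\[
\frac{C[\rho]}{C[f]}\longrightarrow
\begin{cases}
(1+r_G(s))\,e^{-\kappa_G(s)}&\text{if }\ell=s,\\
1&\text{if }\ell=\sqrt k,\\
(1+\frac12r_G(s))\,e^{-\kappa_G(s)/2}&\text{if }\ell=2\sqrt k+s .
\end{cases}
\]
In these three cases the number of overlapping pairs of bumps is two, zero and one.

The first limit is below $1$ for $s>0$, by Proposition \ref{gauss}. The third equals $3/(2\sqrt2)>1$ at $s=0$. It is below $1$ at $s=\pm s_0$ for a large fixed $s_0$, because (\ref{psi}) gives $\kappa_G(s_0)\ge\Pr(|G|>s_0/2)\log2>r_G(s_0)$.

The ratio is continuous in $\ell$, equals $1$ at $\ell=0$ and tends to $1$ as $\ell\to\infty$. For large $k$ it therefore has a local minimum in each of the intervals $(0,\sqrt k)$, $(\sqrt k,2\sqrt k)$ and $(2\sqrt k,\infty)$.
\end{proof}

\section{Conclusion}

For traveling copies of a log-concave density, the supremum of the statistical complexity is $\frac e2K(w)$, a maximum over finitely many groupings of the weights. It is approached by distant clusters of exponential densities. Two copies of equal weight never exceed the value $e/2$ of a single exponential, although their sum need not be log-concave.

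For particular profiles, the Gaussian and exponential crossings have exactly one extremum. The triangular crossing has exactly two, with the minimum at separation $3-\sqrt3$. The gamma crossing has at least three minima when $k$ is large.

The constants for the relative change of $C$ in (\ref{window}) are not claimed to be optimal. The best lower constant lies in $(0.874,0.888)$ and the best upper constant in $(1.061,1.138)$. Whether they are attained by the exponential and rectangular shapes of \cite{LS2} remains open.

\end{document}
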